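# Deciding the Searchability of Simple Polygons in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Searchlight Scheduling Problem, stationary guards rotate rays of light in order to catch an arbitrarily fast intruder. The problem was posed for simple polygons in 1990. It was known to be in **PSPACE**, and has been conjectured to be **PSPACE**-complete.

We prove that it is in **P** for simple polygons with guards in general position. The algorithm follows from a Helly-type theorem. There is an absolute constant $K$ such that the guards can search the polygon if and only if every group of at most $K$ of them can search the region that no other guard sees.

## Introduction

A guard that stands on the boundary of a simple polygon splits it in two with its searchlight. For this reason, boundary guards can search any simple polygon that they collectively see. Interior guards are harder to use, because the intruder can walk around them. Several of them must cooperate to form a barrier, and a guard that is holding a barrier cannot inspect the places that only it can see. Deciding whether these demands can be reconciled is the Searchlight Scheduling Problem (SSP) of Sugihara, Suzuki and Yamashita [5].

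We show that, in a simple polygon, every irreconcilable conflict involves a bounded number of guards. Let $G$ be the set of guards, and let $Z(S)$ be the set of interior points seen by no guard of $G\setminus S$. The guards are in *general position* if the interior ones are distinct, and none of them is collinear with two other points that are interior guards or reflex vertices. Boundary guards are unrestricted.

**Main Theorem.** *There is an absolute constant $K$ with the following property. A set $G$ of guards in general position can search a simple polygon if and only if every $S\subseteq G$ with $|S|\leqslant K$ can catch an intruder confined to $Z(S)$. Consequently, SSP is solvable in polynomial time on these instances.*

The constant comes from Ramsey's theorem and is very large, and so is the exponent of the running time.

### Structure and contributions

Section 1 reviews earlier work. Section 2 introduces *reduced* instances, which are the ones left by an induction on the number of guards. Our main task is to prove that a reduced instance with many guards is always searchable. Two easy cases are settled in Section 2. In the remaining case there is a long *row* of guards that do not see each other. Section 3 studies the geometry of rows, and Section 4 gives a search schedule for each type of row. Section 5 proves the Main Theorem.

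## 1. Background

**One-way sweep strategy.** Sugihara, Suzuki and Yamashita [5] reduced SSP to instances without boundary guards, by a recursive method called the one-way sweep strategy. They also gave several sufficient conditions for searchability, and characterized the searchable instances with two interior guards. Our Lemmas 2.1 and 2.3 and the induction in Theorem 5.2 are forms of their strategy. Lemma 2.4 is a variant of one of their sufficient conditions.

**Complexity and discretization.** Obermeyer, Ganguli and Bullo [3] gave the first complete algorithm, and asked whether SSP is **NP**-hard, or even in **NP**. Call a direction *critical* for a guard if it points along an edge containing the guard, is tangent to a region that the guard cannot see, or points at or directly away from another visible guard.

**Theorem 1.1** (Obermeyer–Ganguli–Bullo [3]). *If a search schedule exists, then there is one in which a single guard turns at a time, and guards stop or change direction only at critical directions.*

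Viglietta [6, Chapter 11] observed that the effect of a turn between consecutive critical directions is computable in polynomial time, which places SSP in **PSPACE**. He proved that SSP is **NP**-hard in polyhedra, and that clearing a given subregion of a polygon with holes is **PSPACE**-complete [6, 7]. He conjectured that SSP itself is **PSPACE**-complete. For simple polygons and guards in general position, our result rules this out unless $\mathbf P=\mathbf{PSPACE}$.

**Other tools.** We use Ramsey's theorem [4], and the Erdős–Szekeres theorem [1] that every large set of points in general position contains a long convex or concave chain. We also use Helly's topological theorem [2]: if finitely many compact planar sets and their pairwise intersections are contractible, and every three of the sets meet, then they all meet.

## 2. Model and basic strategies

### Definitions

Let $P$ be a closed simple polygon with interior $\Omega$. A point *sees* another if the segment joining them lies in $P$. We write $V(g)$ for the region seen by a guard $g$, and $V(S)$ for the union of these regions over $g\in S$. A guard lights a maximal segment of $P$ issuing from it, which it can rotate continuously.

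A set of guards can *clear* $Y$ if it has a schedule that catches every intruder confined to $Y$. Searching $P$ is the same as clearing $\Omega$, because the lit points form a closed set in space-time, so an escaping path can be pushed off the boundary.

During a schedule some guards are *frozen* and the others are *free*. A region is *sealed* if its boundary within $\Omega$ is lit by frozen guards. A sealed clear region stays clear. We describe regions up to lit points and points of $\partial P$.

**Convexity.** A *geodesic* is a shortest path in $P$. A set is *convex* if it contains the geodesic between any two of its points. We write $\Delta(x,y,z)$ for the filled geodesic triangle. The following facts are standard.

- Visibility regions and the sides of a chord are convex.
- Nonempty convex sets are contractible. In particular, they contain the region enclosed by any closed curve lying in them.
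- By counting winding numbers, for every $q\in P$,
$$\Delta(x,y,z)\subseteq\Delta(x,y,q)\cup\Delta(y,z,q)\cup\Delta(x,z,q).\tag{2.1}$$

**Pockets.** The components of $P\setminus V(g)$ are the *pockets* of $g$. Each pocket $Q$ is cut off by a chord $w(Q)$, its *window*, which lies on a ray from $g$. Thus $g$ can seal $Q$ by itself. The window runs from a reflex vertex $v(Q)$ to a *far end*.

The pocket is *left* or *right* according to its side of the ray. The set $Q\cap\partial P$ is an open arc. It runs from $v(Q)$ to the far end, clockwise for a left pocket and counterclockwise for a right one. For an interior guard in general position, distinct pockets lie on distinct rays.

**Directions.** Let $\theta_g(x)$ be the direction, measured clockwise, in which the geodesic from $g$ to $x$ leaves $g$. This function is continuous, constant on each pocket, and weakly monotone along $\partial P$. If $Y$ is the side of a chord that does not contain $g$, then $\theta_g$ is weakly monotone along the chord, and takes the same values on $Y$ as on the chord.

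### Sweeping

**Lemma 2.1.** *Let $Y$ be a sealed, simply connected polygonal region, and let $g\notin Y$ be a free guard. Fix a continuous real branch of $\theta_g$ on $Y$. Suppose that $g$ aims in direction $\varphi$, and that the points of $Y$ with $\theta_g<\varphi$ are clear. Let $g$ turn clockwise to direction $\psi$, pausing at each pocket $Q$ while other guards clear $Q\cap Y$. Then the points of $Y$ with $\theta_g\leqslant\psi$ are clear.*

*Proof.* To end in the swept part, the intruder must at some time have the same direction as the searchlight. Then he is either lit or in the pocket $Q$ with that direction. In the second case he is confined to $Q\cap Y$ for the whole pause, and is caught. ∎

We say that $g$ *sweeps* $Y$. Sweeps may also be counterclockwise. Boundary points of $Y$ that have the final direction $\psi$ need not be lit in advance.

**Definition 2.2.** An instance is *reduced* if its guards lie in $\Omega$ and are in general position, and if $G\setminus F$ can clear $\Omega\setminus V(F)$ for every nonempty $F\subseteq G$.

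From here to the end of Section 4, the instance is reduced. Hence any sealed region that is invisible to the frozen guards can be cleared without moving them. We call this clearing it *directly*. The next lemma weakens the invisibility requirement.

**Lemma 2.3.** *Let $F\neq\emptyset$ be the set of frozen guards, let $Y$ be an open convex polygonal region, and let $S$ be a set of free guards outside $Y$. If $Y\cap V(F)\subseteq V(S)$, then any sealed subset of $Y$ can be cleared without moving $F$.*

*Proof.* We may assume that the intruder is confined to $Y$, and use induction on $|S|$. If $S$ is empty, clear $Y$ directly. Otherwise, let some $g\in S$ sweep $Y$. At each pocket $Q$, apply the inductive hypothesis to $F\cup\{g\}$, $Y\cap Q$ and $S\setminus\{g\}$. ∎

We call the guards of $S$ *spares*.

### Two easy cases

**Lemma 2.4.** *If two guards have disjoint visibility regions, the instance is searchable.*

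*Proof.* Let $Q$ be the pocket of the first guard that contains the region of the second, and define $Q'$ symmetrically. The set $P\setminus Q'$ is connected, meets $Q$, and avoids $w(Q)\subset Q'$. So it lies in $Q$. Seal and clear $Q$. Then seal $Q'$, release the first guard, and clear $Q'$. ∎

**Lemma 2.5.** *If sufficiently many guards see each other, the instance is searchable.*

*Proof.* By the Erdős–Szekeres theorem, we may assume that eleven of them form a convex chain, lying below the segment that joins its ends. Their convex hull lies in $\Omega$. Erect a triangle on that segment, and raise its apex vertically from the midpoint until the triangle first touches $\partial P$, at a point $u$. The eleven guards and $u$ are the vertices of a Euclidean convex polygon $C\subseteq P$.

Name the chain $G_0,b_1,G_1,b_2,G_2,b_3,G_3$, where each $G_j$ is a pair of consecutive guards. In a pair, let the guard closer to $b_1$ along the chain aim at $u$, and let the other aim at $b_1$. These two diagonals of $C$ cross, so the pair lights a simple path $\gamma_j\subset C$ from $u$ to $b_1$.

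**Schedule.** We let $b_1$ sweep $\Omega\setminus\gamma_j$. We may change $j$ at any time. Indeed, the swept parts for two values of $j$ differ only inside $C$. While both paths are lit, the difference is sealed, and a guard from a third pair serves as a spare to clear it.

Each pocket $Q_1$ of $b_1$ is swept by $b_2$. For each pocket $Q_2$ of $b_2$, the set $Q_1\cap Q_2$ is swept by $b_3$. It remains to clear the sets $Q_1\cap Q_2\cap Q_3$, where $Q_3$ is a pocket of $b_3$. It suffices to show that each nonempty such set is invisible to some pair: we then switch to that pair and clear the set directly.

**Invisibility.** By symmetry, we may assume that two of the pockets, $Q_i$ and $Q_j$, are left pockets. Let $\ell_i$ and $\ell_j$ be the rays from $b_i$ and $b_j$ that carry their windows.

Suppose that $b_j$ is to the right of $\ell_i$ and $b_i$ is to the right of $\ell_j$. Then the two rays are disjoint. As the two guards see each other, each window lies outside the other pocket, and so $Q_i\cap Q_j=\emptyset$, a contradiction.

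We may therefore assume that $b_j$ is to the left of $\ell_i$. The vertices of $C$ to the left of $\ell_i$ form an arc adjacent to $b_i$. Since this arc reaches $b_j$, it contains one of the two pairs next to $b_i$. That pair cannot see into $Q_i$, because a line of sight enters a left pocket from the right of its window. ∎

## 3. Rows of guards

### Pairs of guards

If $s$ and $t$ do not see each other, let $\Pi_t(s)$ be the pocket of $t$ that contains $s$. Suppose that both see a point $x$. The segment $sx$ crosses the window of $\Pi_t(s)$, so this is a left pocket exactly when the triangle $(s,t,x)$ is counterclockwise. By symmetry, this happens exactly when $\Pi_s(t)$ is a right pocket. In this case we write $s\prec t$.

Reflecting the plane exchanges left with right and reverses $\prec$. We use the mirror image of each statement below without further comment.

**Lemma 3.1.** *Let $s\prec t$.*

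*(a) $V(s)$ meets no left pocket of $t$ other than $\Pi_t(s)$.*

*(b) If $V(s)$ meets a right pocket $Q$ of $t$, and contains a point that is later than $Q$ in $t$'s clockwise order starting from $\Pi_t(s)$, then $s$ sees $v(Q)$.*

*Proof.* A line of sight from $s$ that leaves $\Pi_t(s)$ has $t$ on its right. Hence, as seen from $t$, it turns clockwise, by less than $\pi$. It crosses every window from left to right, which proves (a).

For (b), note that $V(s)$ is connected. A path can pass from the direction of $Q$ to later directions only across the segment $t\,v(Q)$. So $V(s)$ contains a point of this segment and a point of $w(Q)$. By convexity it contains $v(Q)$. ∎

**Definition 3.2.** A *row* is a sequence of guards such that $s\prec t$ whenever $s$ precedes $t$.

One may picture the guards of a row in separate rooms along the bottom of the polygon, ordered from left to right and looking up.

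A row is *long* if its length exceeds a suitable absolute constant. We will apply Ramsey's theorem a bounded number of times, each time passing to a long subrow in which some property holds for all pairs or triples, or for none. Guards that we name are always chosen far from each other and from the ends of the row. This leaves as many unnamed guards around them as we need.

### Regular rows

A row is *right-regular* if every guard $s$ has all later guards in one pocket $B_s$. This is a right pocket; let $\beta_s$ be its vertex and $\rho_s$ its far end. Likewise, a row is *left-regular* if every guard $s$ has all earlier guards in one left pocket $A_s$, with vertex $\alpha_s$ and far end $\lambda_s$. A row is *regular* if it is both.

A row is *jagged* if $\Pi_t(r)\neq\Pi_t(s)$ for all $r\prec s\prec t$. By Ramsey's theorem, every long row has a long subrow that is regular, jagged, or the mirror image of a jagged row.

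**Lemma 3.3.** *After passing to a subrow, a right-regular row has the following properties. Order $\partial P$ counterclockwise from a suitable point. Then $B_s\cap\partial P$ is the interval $(\beta_s,\rho_s)$, and $\beta_r<\beta_s<\rho_r$ for $r\prec s$. The points $\rho_s$ are either non-increasing, in which case the pockets are nested, or strictly increasing, in which case the windows cross pairwise. In both cases,*
$$B_s\cap\partial P\subseteq B_r\cup B_t\qquad\text{for } r\prec s\prec t.\tag{3.1}$$

*Proof.* Let $r\prec s$. The point $\beta_s$ is on the geodesic from $s$ to a later guard, so it lies in $B_r$. The point $\beta_r$ is on the geodesic from $s$ to $r$, so it does not lie in $B_s$. Cut $\partial P$ at the point $\beta$ of the first guard, and apply Ramsey's theorem to the order of the $\rho_s$. Then (3.1) follows, because the intervals of $r$ and $t$ overlap. ∎

**Corollary 3.4.** *In a regular row, if $r\prec s\prec t$, then a point of $\partial P$ seen by $r$ and $t$ is seen by $s$.*

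*Proof.* By Lemma 3.1(a), the only pockets of $s$ that could contain the point are $A_s$ and $B_s$. Both are excluded by (3.1) and its mirror image. ∎

### Finding spares

**Lemma 3.5.** *Let all guards of a right-regular row see a point $q$. After passing to a subrow, every guard $h$ has a neighbor $h^*$ in the row such that the following hold.*

*(a) For $h\prec r\prec r'$, the set $\Delta(r,q,r')\setminus B_h$ is seen by $h$ and by $h^*$.*

*(b) For $i\prec j\prec k\prec l$, we have $V(k)\cap B_j\setminus B_i\subseteq V(i)\cup V(l)$.*

*Proof.* For $h\prec r$, let $y_{hr}$ be the point where $w(B_h)$ crosses the segment $qr$.

(a) The geodesic from $r$ to $r'$ lies in $B_h$, so the set in question is the triangle $q\,y_{hr}\,y_{hr'}$. By Ramsey's theorem, the distance from $q$ to $y_{hr}$ is monotone in $h$, in the same sense for all $r$. Let $h^*$ be the neighbor of $h$ on the side where this distance grows. Both $h$ and $h^*$ see the three corners, and hence the triangle.

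(b) The set in question lies in $T=B_j\setminus(B_i\cup B_k)$. By Ramsey's theorem we may assume that $T$ is nonempty for all triples. Then the windows $w_i=w(B_i)$ cross pairwise, at points $X_{ij}$. By (3.1), $T$ avoids $\partial P$, so it is the triangle $X_{ij}X_{ik}X_{jk}$.

Traverse each window from its vertex. Since $T$ is nonempty, $X_{ij}$ precedes $X_{ik}$ on $w_i$, and precedes $X_{jk}$ on $w_j$. Applying this to the triples $(i,k,l)$ and $(j,k,l)$, we find that $X_{ik}$ precedes $X_{il}$ on $w_i$, and $X_{jk}$ precedes $X_{jl}$ on $w_j$.

By Ramsey's theorem again, we may assume that the side of the line $lq$ on which $X_{ij}$ lies is the same for all $i\prec j\prec l$. There are two cases.

- The windows cross each other no earlier than they cross $lq$. Then each corner of $T$ lies on $y_{il}X_{il}$ or on $y_{jl}X_{jl}$. Both segments are seen by $l$, so $T\subseteq V(l)$.
- They cross each other earlier. Then $X_{jk}$ lies on the segment $\beta_jy_{jl}\subseteq\Delta(j,q,l)$, and outside $B_i$. By (a), it is seen by $i$. The other two corners lie on $w_i$, so $T\subseteq V(i)$. ∎

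We also write $h^*$ for the neighbor given by the mirror image of this lemma. No argument uses both neighbors of the same guard.

**Lemma 3.6.** *Let all guards of a regular row see $q$, and let $r\prec r'$. Let $\gamma$ be the geodesic from $r$ to $r'$, or the union of the geodesics joining them to a guard between them.*

*(a) Every $x\in B_r\cap A_{r'}$ lies on a geodesic from $q$ that meets $\gamma$.*

*(b) If $h\prec r$, then $V(h)\cap B_r\cap A_{r'}\subseteq V(h^*)$.*

*Proof.* The set $U=B_r\cap A_{r'}$ meets $\partial P$ in the arc from $\beta_r$ to $\alpha_{r'}$. The path $\gamma$ joins these two points within the closure of $U$, so it separates the arc from $q$. Extend the geodesic from $q$ through $x$ until it ends on $\partial P$. Since $q$ is in neither pocket, the extension stays in $U$. So it ends on the arc, and meets $\gamma$ at some point $z$.

For (b), let $\gamma$ be the geodesic, and let $x\in V(h)$. Then $z\in B_h$, whereas $q,x\notin B_h$. So $z$ is not between $q$ and $x$, which means that $x$ is between $q$ and $z$. Hence $x\in\Delta(r,q,r')\setminus B_h$, and Lemma 3.5(a) applies. ∎

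## 4. Searching with a row

Each schedule in this section clears the complement of a pocket $B_s$, and ends with $s$ sealing that pocket. All other guards can then be released, and $B_s$ can be cleared directly.

### Regular rows without triple points

**Lemma 4.1.** *If there is a long regular row in which no three guards see a common point, the instance is searchable.*

*Proof.* Let $r\prec s\prec t$. The convex set $V(r)\cap V(t)$ avoids $V(s)$, so by Lemma 3.1(a) it lies in $A_s$ or in $B_s$. By Ramsey's theorem and symmetry, we may assume that it always lies in $B_s$. Then $B_s\not\subseteq B_r$, so the windows of these pockets cross. We need three facts.

(i) *$V(r)$ meets no pocket of $s$ other than $A_s$ and $B_s$.* Otherwise, by Lemma 3.1, $r$ and $s$ would see a common vertex. By Corollary 3.4, so would a guard between them.

(ii) *$V(r)\cap A_s\subseteq A_t$.* Indeed, $V(r)\setminus B_s$ is convex, contains $r$, and avoids $V(t)$.

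(iii) *$B_r\cap B_t\subseteq B_s$.* The two windows cross at a point $X\in V(r)\cap V(t)\subseteq B_s$. The set $B_r\cap B_t$ is enclosed by $X\beta_t$, $X\rho_r$, and the arc $[\beta_t,\rho_r]$. All three lie in $B_s$.

**Schedule.** Choose $p\prec r\prec s\prec t$.

1. Let $t$ seal $A_t$, and clear it directly.
2. Let $p$ and $s$ seal $B_p$ and $B_s$. Let $t$ sweep $P\setminus(B_p\cap B_s)$, from $A_t$ until it seals $B_t$. By (i), the pockets in between are invisible to $p$ and $s$. By (iii), everything outside $B_r\cup B_t$ is now clear.
3. Let $r$ sweep $B_s\cap B_t$ until it seals $B_r$. Since $\beta_t\in B_r$, the direction of $B_r$ is one end of the range of $\theta_r$ on $B_t$; we start from the other end. Within $B_t$, the other pockets of $r$ are invisible to $p$, by (i) and (ii), so they are cleared directly. Only $B_r$ and $B_t\setminus B_s$ remain.
4. Release $p$. Let $s$ sweep $B_t\setminus B_r$, starting from $B_s$, which is again one end of the range. Within $B_t$, the other pockets of $s$ are invisible to $r$, by (i) and (ii).

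Now the complement of $B_r$ is clear. ∎

### Jagged rows

**Lemma 4.2.** *If there is a long jagged row, the instance is searchable.*

*Proof.* **A common vertex.** Let $s\prec t\prec t'$. We claim that $V(t')$ meets $\Pi_t(s)$. If not, then $\Pi_t(s)\subseteq\Pi_{t'}(s)$. The two pockets differ, by general position, so $V(t)$ meets $\Pi_{t'}(s)$. Then Lemma 3.1(a) gives $\Pi_{t'}(s)=\Pi_{t'}(t)$, which is false in a jagged row.

Apply the claim to two guards before $t$. Their pockets are distinct, and every $V(t')$ meets both. By Lemma 3.1(b):

> (∗) There is a guard $z\prec t$ such that all guards after $t$ see the vertex of $\Pi_t(z)$.

**Right-regularity.** By (∗), we may pass to a subrow whose guards all see a point $q$. We may also assume that their segments to $q$ span an angle smaller than $\pi$ inside $P$.

Let $r\prec s\prec t$. The part of $\Delta(r,q,t)$ outside $\Pi_r(t)\cup\Pi_t(r)$ is seen by $r$. The segment from $q$ to $s$ starts in this part, and can leave it only by entering one of the two pockets, where it then stays. Since $r$ does not see $s$, and $s\notin\Pi_t(r)$, we have $s\in\Pi_r(t)$. So the row is right-regular, and we apply Lemmas 3.3 and 3.5 to it.

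**Setup.** Now apply (∗) again, with $t$ near the beginning of this row. We obtain a guard $z$ and a vertex $u$, seen by all guards after $t$. Apply Lemma 3.5(a) to these guards, with $u$ in place of $q$. Choose $b\prec c\prec e\prec c'\prec p$ among them.

The point $\beta_z$ is on the geodesic from $z$ to $t$, so it either equals $u$ or lies on the arc of $\Pi_t(z)$. Counterclockwise, that arc ends at $u$, and it does not contain $\beta_t$. Hence $\beta_z\leqslant u<\beta_b$ in the order of Lemma 3.3.

For $h\in\{c,c'\}$, let $y_h$ be the point where $uh$ crosses $w(B_b)$. Let $Y_h$ be the region enclosed by $uy_h$, $y_h\rho_b$, and the arc running clockwise from $u$ to $\rho_b$. The rest of $P\setminus B_b$ is enclosed by $uy_h$, $y_h\beta_b$, and the arc $[u,\beta_b]$. All three lie in the closure of $B_z$. Therefore
$$P\setminus B_z\subseteq Y_h\cup B_b.\tag{4.1}$$

**Schedule.** Let $h$ aim at $u$, and let $b$ sweep $Y_h$ clockwise, from $u$ until it seals $B_b$.

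We may switch between $h=c$ and $h=c'$ at any time. The regions $Y_c$ and $Y_{c'}$ differ by the triangle $\Delta(c,u,c')\setminus B_b$. While both guards aim at $u$, the swept part of this triangle is sealed, and we clear it with the spare $b^*$. The spare is outside the triangle, because $b$ sees the triangle.

Let $Q$ be a pocket met by $b$ during the sweep. If $Q$ is a right pocket, it is invisible to $h$ by Lemma 3.1(a), and we clear it directly. Otherwise we let $e$ sweep $Q$. For each pocket $Q'$ of $e$ that meets $Q$, there are three cases.

- $Q'$ is a left pocket. The pocket $\Pi_e(c)$ differs from $\Pi_e(b)$, so it avoids $V(b)$, and lies in $B_b$. Hence $Q'\neq\Pi_e(c)$, and $Q'$ is invisible to $c$. Take $h=c$ and clear $Q\cap Q'$ directly.
- $Q'$ is a right pocket other than $B_e$. It is invisible to $c'$, so take $h=c'$.
- $Q'=B_e$. Take $h=c'$. By Lemma 3.5(b), $V(c')\cap Q\cap B_e\subseteq V(p)$, so $p\in B_b$ serves as a spare.

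Finally, with $b$ and $h$ frozen, let $z$ sweep $B_b$ until it seals $B_z$. Since $\beta_b\in B_z$, this is one end of the range. In any other pocket of $z$, the part of $B_b$ seen by $h$ is also seen by $p$, by Lemma 3.5(b). So $p\in B_z$ serves as a spare. By (4.1), the complement of $B_z$ is clear. ∎

### Regular rows with a common point

Consider a regular row whose guards all see $q$, and apply Lemmas 3.3 and 3.5 on both sides. Fix guards $a\prec c$, and put
$$Y_a=P\setminus B_a,\qquad Y_c=P\setminus A_c,\qquad U=B_a\cap A_c.$$
Let $\Gamma$ be the part of $\partial P$ outside both pockets. It runs clockwise from $\lambda_c$ to $\rho_a$.

A guard between $a$ and $c$ will sweep $\Gamma$, while either $a$ or $c$ closes the barrier behind it. By Lemma 3.1(a), $a$ is suited to left pockets and $c$ to right pockets. Passing from $c$ to $a$ only gives up clear territory. Passing from $a$ to $c$ requires clearing $U$, which contains the sweeping guard itself. We solve this problem first.

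Suppose that $a\prec h\prec c$, and that $h$ sees $y\in\Gamma$. The segment $hy$ crosses both $w(B_a)$ and $w(A_c)$. Let $L_a(h)$ be the part of $Y_a$ to the left of $hy$. Let $L_c(h)$ be the union of $A_c$ and the part of $Y_c$ to the left of $hy$. Then $L_a(h)\subseteq L_c(h)$. We say that $L_a(h)$ is *held* if it is clear, $a$ seals $B_a$, and $h$ aims at $y$. The same term applies to $L_c(h)$, with $c$ sealing $A_c$.

**Lemma 4.3.** *Let $a\prec m\prec m'\prec c$, and let $m$ and $m'$ see $y\in\Gamma$. If $L_a(m)$ is held, then the guards can reach a state in which $L_c(m')$ is held.*

*Proof.* Choose $m\prec i\prec j\prec k\prec h\prec m'$. By Corollary 3.4, $h$ sees $y$. Let $D=\Delta(m,y,m')$. By (2.1), $D\subseteq V(m)\cup V(m')\cup\Delta(m,q,m')$. So Lemma 3.5(a) gives
$$D\setminus B_a\subseteq V(m)\cup V(m')\cup V(a^*),\qquad D\setminus A_c\subseteq V(m)\cup V(m')\cup V(c^*).\tag{4.2}$$
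The same inclusions hold with $a$ and $c$ in place of $a^*$ and $c^*$. Hence the two sets contain no guard of the row, and any of these spares may be used in them.

1. Let $c$ seal $A_c$, and let $i$ seal $B_i$. Clear $B_i\cap A_c$. Among the frozen guards only $a$ and $m$ can see into it. By Lemma 3.6(b), $a^*$ and $m^*$ serve as spares.

2. Let $k$ seal $A_k$, and clear $U\setminus(B_i\cup A_k)$, as follows. The geodesic from $a$ to $j$ lies in $A_k$, and the one from $j$ to $c$ lies in $B_i$. By Lemma 3.6(a), and the argument used for part (b) of that lemma, each point of our set lies in $\Delta(a,q,j)\setminus A_k$ or in $\Delta(j,q,c)\setminus B_i$. So $k^*\in B_i$ and $i^*\in A_k$ serve as spares. Now $U\setminus A_k$ is clear, and we release $i$.

3. Aim $h$ at $y$, and let $m$ sweep $L_a(h)$ clockwise, starting from $y$. The only part to be gained is the triangle between $my$, $hy$ and $w(B_a)$, which lies in $D\setminus B_a$. By (4.2), its intersections with the pockets of $m$ can be cleared with the spares $m'$ and $a^*$. Now $L_a(h)$ is held, and we release $m$.

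4. Clear $B_a\cap A_k$. By Lemma 3.6(b), $h^*$ and $c^*$ serve as spares. Now all of $U$ is clear.

5. The only part of $L_c(h)$ still missing is the triangle $\tau$ enclosed by $hy$, $w(B_a)$ and $w(A_c)$. Suppose that $\tau\subseteq B_a\setminus A_c$; the case $\tau\subseteq A_c\setminus B_a$ is the mirror image. The part of $\tau$ to the right of $my$ lies in $D\setminus A_c$. The rest lies in $\Delta(a,x,m)$, where $x$ is the crossing of $my$ with $w(B_a)$. By (2.1),
$$\Delta(a,x,m)\subseteq V(a)\cup V(m)\cup\Delta(a,q,m).$$
Now $V(a)$ avoids $B_a$, and $\Delta(a,q,m)\setminus A_c$ is seen by $c^*$ and by $c$. Hence $m$, $m'$ and $c^*$ see all of $\tau$ and lie outside it. Clear $\tau$, and release $a$ and $k$. Now $L_c(h)$ is held.

6. Let $m'$ sweep the part of $Y_c$ to the right of $hy$, clockwise, until it aims at $y$. It covers the triangle between $hy$, $m'y$ and $w(A_c)$, which lies in $D\setminus A_c$. By (4.2), $m$ and $c^*$ serve as spares in its pockets. Now $L_c(m')$ is held. ∎

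**Lemma 4.4.** *If there is a long regular row whose guards see a common point, the instance is searchable.*

*Proof.* Choose $p\prec a\prec a'\prec b\prec c'\prec c\prec p'$, and write $\theta=\theta_b$. The points $\beta_a,\lambda_c,\rho_a,\alpha_c$ appear in this clockwise order on $\partial P$. Moreover, $\beta_a$ has the direction of $A_b$, and $\alpha_c$ has the direction of $B_b$. So, for a suitable branch,
$$\theta(A_b)\leqslant\theta(\lambda_c)\leqslant\theta(\rho_a)\leqslant\theta(B_b).$$
The range of $\theta$ is $[\theta(A_b),\theta(\rho_a)]$ on $Y_a$, and $[\theta(\lambda_c),\theta(B_b)]$ on $Y_c$.

List the pockets of $b$ whose directions lie in $[\theta(\lambda_c),\theta(\rho_a)]$. Call a left pocket *bad* if it is $A_b$ or meets $V(c')\cup V(c)$. Call a right pocket *bad* if it is $B_b$ or meets $V(a)\cup V(a')$. By Lemma 3.1(a), a pocket that is not bad is invisible to $a$, $a'$, $c'$ and $c$. It can be cleared directly whenever $b$ meets it below.

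**Clearing bad pockets.** We use two routines, in which $b$ seals the pocket $Q$.

(L) Let $Q$ be a left pocket, with $a$ and possibly $a'$ frozen. If $Q\neq A_b$, release $c$ and $c'$, and clear $Q$ directly. If $Q=A_b$, it is the first pocket in the list, and $c$ will still be sealing the clear region $A_c$. Let $c$ sweep $A_b$ starting from $A_c$, which is one end of the range. In any other pocket of $c$, the part of $A_b$ seen by $a$ or $a'$ is also seen by $p$, by Lemma 3.5(b). So $p\in A_c$ serves as a spare.

(R) Let $Q$ be a right pocket, with $c$ and possibly $c'$ frozen. If $Q\neq B_b$, clear it directly. If $Q=B_b$, let $a$ sweep $B_b$ until it seals $B_a$, with $p'$ as a spare. In both cases, $Q\cap Y_a$ becomes clear.

**Schedule.** Let $c$ seal $A_c$, and clear it directly. Then $b$ turns clockwise from $\theta(\lambda_c)$ to $\theta(\rho_a)$, in one of two modes. In *mode $c$* it sweeps $Y_c$, while $c$ seals the clear region $A_c$. In *mode $a$* it sweeps $Y_a$, while $a$ seals $B_a$. We start in mode $c$. We can pass to mode $a$ at any time, because this only shrinks the clear region.

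A bad right pocket met in mode $c$ is cleared by (R). At a bad left pocket we pass to mode $a$ and apply (L), unless the next bad pocket is a right one. It remains to handle a bad left pocket $Q^-$ whose next bad pocket $Q^+$ is a right one. We will clear $Q^+$ first, sweep backwards to $Q^-$, and end in mode $c$.

**The left barrier.** If $\theta(Q^-)=\theta(\lambda_c)$, we are still at the start. Keep $c$ frozen, and let $\ell=w(A_c)$.

Otherwise $Q^-\neq A_b$, and $y=v(Q^-)$ lies on $\Gamma$. We claim that $c'$ sees $y$. By Lemma 3.3, $\lambda_{c'}$ lies between $\lambda_b$ and $\lambda_c$. So both $\lambda_c$ and $\lambda_{c'}$ are earlier than $Q^-$. One of $c$ and $c'$ sees into $Q^-$, and by Lemma 3.1(b) that guard sees $y$. If it is $c$, then $c'$ sees $y$ too, by Corollary 3.4.

In mode $a$, with $b$ aiming at $y$, the region $L_a(b)$ is held. Use Lemma 4.3 to hold $L_c(c')$ instead, and let $\ell$ be the segment $c'y$.

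In both cases $b$ is now free. Let it seal $Q^+$, apply (R), and let $a$ seal $B_a$.

**The right barrier.** If $\theta(Q^+)=\theta(\rho_a)$, let $Y=Y_a$. Otherwise, by the mirror image of the above claim, $y'=v(Q^+)$ lies on $\Gamma$ and is seen by $a'$. Aim $a'$ at $y'$, and let $Y$ be the corresponding region $L_a(a')$.

The part of $Y$ to the left of $\ell$ is clear, and so is $Q^+\cap Y$. The part $Y'$ of $Y$ to the right of $\ell$ is sealed, and on it
$$\theta(Q^-)\leqslant\theta\leqslant\theta(Q^+).$$
Let $b$ sweep $Y'$ counterclockwise, from $Q^+$ until it seals $Q^-$. No pocket in between is bad. At this point only $Q^-$ can be contaminated in $Y$, and we clear it by (L).

If $Y=Y_a$, we are done. Otherwise $L_a(a')$ is held at $y'$, and Lemma 4.3 lets us hold $L_c(b)$ at $y'$. This is mode $c$ with $Q^+$ already cleared, so the clockwise sweep resumes.

When the list is exhausted, $Y_a$ is clear in either mode, and $a$ seals $B_a$. ∎

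## 5. Characterization and complexity

**Proposition 5.1.** *There is an absolute constant $K$ such that every reduced instance with more than $K$ guards is searchable.*

*Proof.* By Lemma 2.4, we may assume that every two visibility regions meet. By Ramsey's theorem and Lemma 2.5, we may assume that there are many guards no two of which see each other. On them $\prec$ is a tournament, so they contain a long row.

By Lemma 4.2 and its mirror image, we may assume that the row is regular. By Ramsey's theorem, we may assume that either no three of its guards see a common point, or every three do. The first case is Lemma 4.1. In the second case, Helly's theorem gives a point seen by all of them, and Lemma 4.4 applies. ∎

Recall that $Z(S)=\Omega\setminus V(G\setminus S)$. A component $R$ of $Z(S)$ is the intersection of $\Omega$ with one pocket of each guard outside $S$. Its closure $\overline R$ is thus a simple polygon, obtained by cutting $P$ along chords, and is convex in $P$. So a guard in $R$ sees and lights the same points of $\overline R$ whether we work in $\overline R$ or in $P$. Every reflex vertex of $\overline R$ is a reflex vertex of $P$, so general position is inherited.

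**Theorem 5.2.** *For guards in general position in a simple polygon, the following are equivalent.*

*(i) $G$ can search $P$.*

*(ii) Every $S\subseteq G$ with $|S|\leqslant K$ can clear $Z(S)$.*

*(iii) For every such $S$, and every component $R$ of $Z(S)$ with $S\subset R$, the guards $S$ can search the polygon $\overline R$.*

For $S=\emptyset$, conditions (ii) and (iii) say that the guards see the whole polygon.

*Proof.* An intruder confined to $Z(S)$ can be lit only by $S$, so (i) implies (ii). Clearly (ii) implies (iii).

Assume (iii). We prove by induction on $|S|$ that every $S\subseteq G$ can clear $Z(S)$; the case $S=G$ is (i). The components of $Z(S)$ can be cleared one after the other, so fix one of them, $R$.

- Suppose that some $g\in S$ is not in $R$. Let $g$ sweep $R$. For each pocket $Q$ of $g$, we have $Q\cap R\subseteq Z(S\setminus\{g\})$, which $S\setminus\{g\}$ can clear by induction.
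- Suppose that $S\subset R$ and $|S|\leqslant K$. Then (iii) applies.
- Suppose that $S\subset R$ and $|S|>K$. For every nonempty $F\subseteq S$, we have $R\setminus V(F)\subseteq Z(S\setminus F)$, which $S\setminus F$ can clear by induction. So the instance $(\overline R,S)$ is reduced, and Proposition 5.1 applies. ∎

**Theorem 5.3.** *SSP is in $\mathbf P$ for simple polygons with guards in general position.*

*Proof.* Let $n$ be the total number of vertices and guards. We test condition (iii) of Theorem 5.2. There are $O(n^K)$ sets $S$. The components of each $Z(S)$ are computed in polynomial time by overlaying visibility polygons. Their vertices are intersections of lines through input points.

It remains to solve instances with at most $K$ interior guards. By Theorem 1.1, we need only consider the $O(n)$ critical directions of each guard. By general position, a searchlight meets the boundary in at most two connected pieces. So any position of the searchlights cuts the polygon into $O(K^2)$ regions, each of which is either clear or contaminated.

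Hence there are $O(n)^K\,2^{O(K^2)}$ states. The transitions between them are computable in polynomial time, as recalled in Section 1. The instance is searchable if and only if a fully clear state is reachable from a fully contaminated one. ∎

Theorems 5.2 and 5.3 together prove the Main Theorem.

## Conclusions

### Summary and research scenario

The one-way sweep strategy reduces SSP to instances whose guards all lie in the interior. We have shown that, in a simple polygon, the reduction can be continued whenever there are more than a constant number of guards. A large group always contains enough spares to pass its barriers from guard to guard. As a result, unsearchability is always witnessed by boundedly many guards in a region that only they can see, and it can be detected in polynomial time.

### Open problems

- We have not removed the general position assumption. A degenerate searchlight can seal many pockets at once, and then the state count in Theorem 5.3 fails even for a fixed number of guards.
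- What is the smallest $K$ in Theorem 5.2? A small value could give a practical algorithm, and an explicit list of obstructions extending the two-guard characterization of [5].
- Our algorithm decides searchability, but the recursive schedules behind it may be long. Does every searchable instance have a schedule with polynomially many turns?
- Our proof relies on simple connectedness, and on the whole polygon being the target. In particular, it does not settle the complexity of partial searching in simple polygons, raised in [6, 7].
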